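\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\G}{\Gamma}
\newcommand{\Go}{\mathring{\Gamma}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\bf \Large Reducible Fermi Surfaces for Bilayer Quantum Graphs:\\
\vspace{0.7ex} A Difference of Squares}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}\
This work gives an elementary proof of Shipman's theorem that the Fermi, or
Floquet, surface of a periodic bilayer quantum graph splits in two when all
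connecting edges have the same asymmetry function. Eliminating one layer
exhibits the dispersion function as the determinant of a difference of two
squares, which factors at every non-Dirichlet energy. Both components are
nonempty away from the zeros of one explicit meromorphic function. No
diagonalization, tensor product, spectral projection, or Riemann surface is
needed. The proof includes a nonvanishing statement that the original argument
takes for granted, and it shows that the assertion of nonemptiness holds
exactly when the layer is not a disjoint union of finite graphs.
}}

\vspace{3ex}
\hrule

\section{Introduction}

A periodic operator admits quasi-periodic solutions at an energy $\lambda$ only
for certain complex wavevectors $k$, and these make up its Fermi surface. In
the multipliers $z=(e^{ik_1},\dots,e^{ik_n})$ the same set is called the
Floquet surface $\Phi_\lambda$. For a quantum graph it is the zero set of a
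Laurent polynomial $D(\lambda,\cdot)$. Whether this polynomial factors matters
for the spectral theory of defects. By a theorem of Kuchment and
Vainberg~\cite{KV}, irreducibility forces the eigenfunctions of embedded
eigenvalues created by a local perturbation to have bounded support.

Irreducibility has been proved for discrete Schr\"odinger operators on
lattices~\cite{GKT,Liu} and for a class of planar graph
operators~\cite{LiShipman}, apart from exceptional energies. Reducible examples
are obtained by stacking layers. Shipman treated symmetric coupling
in~\cite{Shipman2014}. He then proved in~\cite[Theorem~4]{Shipman2020} that
{\em the Floquet surface of a bilayer graph is the union of two components
whenever the potentials on the connecting edges share one A-function
$a(\lambda)$,} and that both components are nonempty outside a discrete set of
energies. Fisher, Li, and Shipman~\cite{FLS} obtained reducibility for more
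general couplings by a different mechanism, which requires separable or
bipartite layers. The area is surveyed in~\cite{ShipmanSottile}.

The subject of this article is the proof of~\cite[Theorem~4]{Shipman2020},
restated below as Theorem~\ref{thm:main}. The closest earlier arguments are the
two in \S5.1 and \S5.2 of that paper. The comparison is as follows.

\begin{enumerate}

\item {\slshape Factorization.}
Both arguments in~\cite{Shipman2020} write the bilayer operator in terms of
tensor products and diagonalize the Dirichlet-to-Neumann matrices of the
connecting edges simultaneously. Those matrices are not diagonalizable where
$a(\lambda)^2=-1$, so such energies need a small additional argument. Here one
layer is eliminated, and the factorization is the identity
\[
  (K-a)(K+a)-1 \;=\; (K+\mu)(K-\mu), \qquad \mu^2=a^2+1,
\]
for a matrix $K$ and scalars $a$ and $\mu$. It has no exceptional cases.

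\item {\slshape Nonemptiness.}
In~\cite{Shipman2020}, a coefficient of the factors is viewed as an analytic
function on the Riemann surface $\mu^2=a(\lambda)^2+1$, which is constructed and
regularized beforehand. That some nonconstant monomial has a nonzero
coefficient is asserted without proof. It is needed on each connected component
of the surface, and there can be two, as when $a\equiv0$. Here the surface is
avoided by multiplying over the two signs of $\mu$, which gives an ordinary
meromorphic function of $\lambda$. That this function is nonzero is read off
from a series with nonnegative terms. This last step, the longest of the three
in the proof, has no counterpart in~\cite{Shipman2020}.

\end{enumerate}

Nonemptiness requires that the layer not fall apart into finite pieces. This
assumption is tacit in~\cite{Shipman2020}, and every connected layer satisfies
it. Stating it loses nothing, since the conclusion is false for every layer
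that violates it (Proposition~\ref{prop:complements}).

The ingredients have precedents. The matrix $K$ and the use of analyticity in
$\lambda$ are taken from~\cite[\S5.1]{Shipman2020}. The standard
block-determinant formula used here is applied in~\cite[\S6]{Shipman2020} to a
different problem, with blocks indexed by the two colors of a bipartite layer.
Expanding the logarithm of a determinant over closed walks is
classical~\cite{BFSpencer}, and inequality~(\ref{ratio}) is a strict form of the
lattice diamagnetic inequality~\cite{BFSeiler}. Korotyaev and
Saburova~\cite{KS} developed the walk formula for traces of powers of Floquet
matrices. What is needed of these ideas is derived below. The only result
quoted is the textbook estimate~(\ref{estimates}) for an equation on an interval.

\smallskip
Sections~\ref{sec:edge} and~\ref{sec:bilayer} define the objects that enter the
theorem. Section~\ref{sec:main} states and proves it, and then draws two further
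conclusions from the proof.

\section{A single edge and its asymmetry}\label{sec:edge}

Identify an edge $e$, directed from $v$ to $w$, with an interval $[0,L]$, and
let $q\in L^2[0,L]$ be real. Let $c(x)$ and $s(x)$ solve $-u''+qu=\lambda u$
with $c(0)=s'(0)=1$ and $c'(0)=s(0)=0$, and put $c_e(\lambda)=c(L)$ and
$s_e(\lambda)=s(L)$. These two functions are entire, and they are real for real
$\lambda$. For $\lambda=-\kappa^2$ and $\kappa\to+\infty$,
\begin{equation}\label{estimates}
  c_e(\lambda)=\frac{e^{\kappa L}}{2}\big(1+O(\kappa^{-1})\big),
  \qquad
  s_e(\lambda)=\frac{e^{\kappa L}}{2\kappa}\big(1+O(\kappa^{-1})\big);
\end{equation}
see~\cite[Ch.~1, Theorem~3]{PT}, rescaled to $[0,L]$.

The reversed edge $\tilde e$ carries the potential $q(L-x)$, with corresponding
solutions $\tilde c$ and $\tilde s$. The constant Wronskian of $s(x)$ and
$\tilde s(L-x)$ equals $-s_{\tilde e}$ at $x=0$ and $-s_e$ at $x=L$, so
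$s_{\tilde e}=s_e$. The function $c_e$, however, can change when the edge is
reversed.

\begin{definition}[\cite{Shipman2020}]
The {\em A-function} of the directed edge $e$ is $\frac12(c_e-c_{\tilde e})$.
An {\em asymmetry class} consists of all potentials on $[0,1]$ with a given
A-function.
\end{definition}

Write $u_e'(v)$ for the derivative of $u$ at $v$ in the direction of $e$. Every
solution satisfies $u(w)=c_e\,u(v)+s_e\,u_e'(v)$. Thus, if $s_e(\lambda)\neq0$,
any two endpoint values are attained by exactly one solution, and
\begin{equation}\label{derivative}
  u_e'(v) \;=\; \frac{u(w)-c_e\,u(v)}{s_e}\,.
\end{equation}

\section{Bilayer quantum graphs: The vertex equations}\label{sec:bilayer}

This section writes the equations for Floquet modes as a finite linear system.
The setting is that of~\cite[\S3]{Shipman2020}, and~\cite{BK} is a general
reference. A scalar added to a matrix stands for that multiple of the identity.

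\subsection{The single layer}

Let $\ZZ^n$, $n\ge1$, act freely by shifts $x\mapsto gx$ on a metric graph $\Go$
with finitely many orbits of vertices and edges. Let $W$ contain one vertex from
each orbit. The operator $\Ao$ acts by $-d^2/dx^2+q_e$, with real
$q_e\in L^2(e)$, on continuous functions that are in $H^2$ on each edge and
satisfy the Robin conditions
\begin{equation}\label{Robin}
  \sum_{e\text{ from }v} u_e'(v) \;=\; \alpha_v\,u(v).
\end{equation}
The potentials and the real constants $\alpha_v$ are shift-invariant. A
{\em Floquet mode} with energy $\lambda\in\CC$ and multiplier $z\in(\CC^*)^n$ is
a nonzero function of this kind with $\Ao u=\lambda u$ and $u(gx)=z^gu(x)$,
where $z^g=z_1^{g_1}\cdots z_n^{g_n}$.

If no $s_e(\lambda)$ vanishes, substituting~(\ref{derivative})
into~(\ref{Robin}) identifies the Floquet modes, through their values on $W$,
with the nonzero null vectors of
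\begin{equation}\label{M}
  M(\lambda,z) \;=\; H(\lambda,z)-\diag_{v\in W}\big(d_v(\lambda)\big),
\end{equation}
in which
\[
  H_{vw}=\sum_{g\in\ZZ^n}\ \sum_{e\text{ from }v\text{ to }gw}\frac{z^g}{s_e}\,,
  \qquad
  d_v=\alpha_v+\sum_{e\text{ from }v}\frac{c_e}{s_e}\,.
\]
The matrix $M$ is the Floquet transform of the combinatorial reduction of
$\Ao-\lambda$, denoted by $\hat{\mathring{\mathfrak A}}(\lambda,z)$
in~\cite{Shipman2020}. Reversing an edge from $v$ to $gw$ and shifting it by
$-g$ gives an edge from $w$ to $(-g)v$ with the same $s_e$. Therefore, with
$z^{-1}=(z_1^{-1},\dots,z_n^{-1})$,
\begin{equation}\label{transpose}
  M(\lambda,z^{-1}) \;=\; M(\lambda,z)^T .
\end{equation}
This symmetry will be used through the following standard fact.

\begin{lemma}\label{lemma:zero}
A nonconstant Laurent polynomial $f$ with $f(z^{-1})=f(z)$ has a zero in
$(\CC^*)^n$.
\end{lemma}

\begin{proof}
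Some variable $z_j$ occurs in $f$ with an exponent $r\neq0$, and hence also with
exponent $-r$. Fix the other variables in $\CC^*$ so that the coefficients of
$z_j^{r}$ and $z_j^{-r}$ are both nonzero. The fundamental theorem of algebra
then gives a root $z_j\neq0$.
\end{proof}

\subsection{Two layers and their Floquet surface}

\begin{definition}[\cite{Shipman2020}]\label{def:bilayer}
A {\em bilayer quantum graph} $(\G,A)$ with layer $(\Go,\Ao)$ consists of two
copies of the layer and, for every vertex $v$ of $\Go$, an edge of length $1$
from its first copy $(v,1)$ to its second copy $(v,2)$. This edge carries a real
potential $q_v\in L^2[0,1]$, with $q_{gv}=q_v$. Condition~(\ref{Robin}) is
imposed at both copies of $v$, with the connecting edge included in the sum.
\end{definition}

For the connecting edge $e$ from $(v,1)$ to $(v,2)$, write
\[
  s_v=s_e, \qquad
  a_v=\tfrac12(c_e-c_{\tilde e}), \qquad
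  b_v=\tfrac12(c_e+c_{\tilde e}),
\]
and put $S=\diag(s_v)$, $\mathbf a=\diag(a_v)$, and $B=\diag(b_v)$, indexed by
$W$. The {\em Dirichlet spectrum} $\sigma_D(A)$ is the discrete set of zeros of
the functions $s_e$, over all edges of $\G$.

Let $\lambda\notin\sigma_D(A)$, and let $u_1,u_2\in\CC^W$ list the values of $u$
on the two copies of $W$. By~(\ref{derivative}), the connecting edges contribute
$S^{-1}\big(u_2-(B+\mathbf a)u_1\big)$ to the vertex conditions in the first
layer and $S^{-1}\big(u_1-(B-\mathbf a)u_2\big)$ to those in the second. The
{\em dispersion function} is the determinant of the resulting system,
\begin{equation}\label{D}
  D(\lambda,z) \;=\; \det
  \begin{bmatrix}
    M-S^{-1}(B+\mathbf a) & S^{-1}\\[2pt]
    S^{-1} & M-S^{-1}(B-\mathbf a)
  \end{bmatrix}.
\end{equation}
The {\em Floquet surface}, that is, the set of multipliers of the Floquet modes
of $A$ at energy $\lambda$, is thus
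$\Phi_\lambda=\{z\in(\CC^*)^n: D(\lambda,z)=0\}$.

\section{Coupling by edges of one asymmetry class}\label{sec:main}

Suppose that all connecting edges have the same A-function $a$, so that
$\mathbf a$ is a scalar, and put
\[
  K \;=\; SM-B.
\]
The vertex conditions in the first layer say that $u_2=-(K-a)u_1$, and those in
the second say that $u_1=-(K+a)u_2$. Substituting the first into the second
leaves the single equation $K^2u_1=(a^2+1)u_1$. The two square roots of $a^2+1$
give the two components of the Floquet surface.

\subsection{Main theorem: The two components}

\begin{theorem}[Shipman]\label{thm:main}
Let $(\G,A)$ be a bilayer quantum graph whose connecting edges all have the
A-function $a(\lambda)$. For $\lambda\notin\sigma_D(A)$, choose $\mu$ with
$\mu^2=a(\lambda)^2+1$, and let $\Phi^\pm_\lambda$ be the zero set in
$(\CC^*)^n$ of the Laurent polynomial
\begin{equation}\label{Dpm}
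  D^\pm(\lambda,z) \;=\;
  \det\left(M(\lambda,z)+
  \diag_{v\in W}\frac{-b_v(\lambda)\pm\mu}{s_v(\lambda)}\right).
\end{equation}
\begin{enumerate}
\item For every $\lambda\notin\sigma_D(A)$, one has $D=D^+D^-$, and hence
$\Phi_\lambda=\Phi_\lambda^+\cup\Phi_\lambda^-$.
\item Unless all connected components of the layer $\Go$ are finite, both
$\Phi_\lambda^+$ and $\Phi_\lambda^-$ are nonempty for all $\lambda$ outside a
discrete subset of $\CC$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\slshape Step 1: Factorization.}
Square matrices $X$ and $Y$ of equal size satisfy
$\det\left[\begin{smallmatrix}X&I\\ I&Y\end{smallmatrix}\right]=\det(XY-I)$.
This follows by block elimination if $X$ is invertible, and by continuity in
general. Multiplying both block rows of~(\ref{D}) by $S$ therefore gives
\[
  (\det S)^2 D
  \;=\;\det\begin{bmatrix}K-a&I\\ I&K+a\end{bmatrix}
  \;=\;\det(K^2-\mu^2)
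  \;=\;\det(K+\mu)\det(K-\mu).
\]
Since $\det(K\pm\mu)=(\det S)\,D^\pm$, part (1) is proved.

\smallskip
{\slshape Step 2: Both factors depend on $z$ at large negative energies.}
By~(\ref{M}),
\[
  D^\pm=\det\big(H-\diag(\delta_v^\pm)\big),
  \qquad
  \delta_v^\pm=d_v+\frac{b_v\mp\mu}{s_v}\,.
\]
Let $\lambda=-\kappa^2\to-\infty$. By~(\ref{estimates}), each $1/s_e$ tends to
$0$ through positive values, and eventually $d_v\geq\alpha_v$. Also
$b_v\sim e^\kappa/2$ and $a=o(e^\kappa)$, so the real number $\mu$ is
$o(e^\kappa)$ and $(b_v\mp\mu)/s_v\sim\kappa$. Thus $\delta_v^\pm\to+\infty$.
Fix any $\lambda$ so negative that all $s_e$ and $\delta_v^\pm$ are positive and
both matrices $P^\pm(z)=\diag(\delta_v^\pm)^{-1}H(\lambda,z)$ have norm less
than $1$ on the torus $\TT^n=\{z:|z_1|=\dots=|z_n|=1\}$.

The series for $\log(1-t)$, applied to the eigenvalues of $P=P^\pm(z)$, gives
$\det(I-P)=\exp\big(-\sum_{\ell\ge1}\tr P^\ell/\ell\big)$. Multiplying out the
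traces yields
\begin{equation}\label{walks}
  D^\pm(\lambda,z)\;=\;\prod_{v\in W}(-\delta_v^\pm)\,\cdot\,
  \exp\Big(-\sum_\gamma \frac{p^\pm(\gamma)}{|\gamma|}\,z^{g(\gamma)}\Big),
  \qquad z\in\TT^n .
\end{equation}
Here $\gamma$ runs over the walks in $\Go$, with $|\gamma|\ge1$ steps, that lead
from some $v\in W$ to a translate $g(\gamma)v$ of the same vertex. The weight
$p^\pm(\gamma)>0$ is a product with one factor $1/(\delta_w^\pm s_e)$ for each
step, where $e$ is the edge traversed and $w\in W$ represents its initial
vertex. The sum converges absolutely, because at $z=\one=(1,\dots,1)$ it is
finite and its terms are positive.

An infinite component of $\Go$ contains two vertices of the same orbit, so some
walk $\gamma_0$ has $g(\gamma_0)\neq0$. Choose $\zeta\in\TT^n$ with
$\zeta^{g(\gamma_0)}\neq1$. Then, for both signs,
\begin{equation}\label{ratio}
  \log\left|\frac{D^\pm(\lambda,\zeta)}{D^\pm(\lambda,\one)}\right|
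  \;=\;\sum_\gamma \frac{p^\pm(\gamma)}{|\gamma|}
  \big(1-\operatorname{Re}\zeta^{g(\gamma)}\big)\;>\;0 .
\end{equation}

\smallskip
{\slshape Step 3: Other energies.}
Keeping this $\zeta$, define for all $\lambda\notin\sigma_D(A)$
\[
  F(\lambda)\;=\;\big(D^+(\lambda,\zeta)-D^+(\lambda,\one)\big)
                 \big(D^-(\lambda,\zeta)-D^-(\lambda,\one)\big).
\]
By~(\ref{Dpm}), the right side is an even polynomial in $\mu$ whose coefficients
are meromorphic in $\lambda\in\CC$. Since $\mu^2=a(\lambda)^2+1$ is entire, $F$
is meromorphic on $\CC$. It is not identically zero, by~(\ref{ratio}), so its
zeros have no accumulation point in $\CC$. Wherever $F(\lambda)\neq0$, both
$D^+(\lambda,\cdot)$ and $D^-(\lambda,\cdot)$ are nonconstant. They are
invariant under $z\mapsto z^{-1}$ by~(\ref{transpose}), so each has a zero by
Lemma~\ref{lemma:zero}. This proves part (2).
\end{proof}

\subsection{Degenerate layers and distinctness of the factors}

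The proof of the theorem is complete. Formula~(\ref{walks}) settles two further
points. It shows that the proviso in part (2) cannot be weakened. It also shows
that the two factors really depend on the sign of $\mu$, which the remark after
the proof of~\cite[Theorem~4]{Shipman2020} expects to be true generically.

\begin{proposition}\label{prop:complements}
Let $(\G,A)$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If all connected components of $\Go$ are finite, then $\Phi_\lambda^+$ and
$\Phi_\lambda^-$ are empty for all sufficiently negative $\lambda$.
\item Otherwise, for $\lambda$ outside a discrete set, $D^+(\lambda,z)$ is not
of the form $Cz^hD^-(\lambda,z)$ with $C\in\CC$ and $h\in\ZZ^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The derivation of~(\ref{walks}) made no assumption on the components of $\Go$.
A walk from $v$ to $gv$ with $g\neq0$, followed by its successive translates,
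would visit infinitely many vertices. So in case (1) every $g(\gamma)$ is $0$.
For sufficiently negative $\lambda$, each $D^\pm(\lambda,\cdot)$ is then a
nonzero constant on $\TT^n$, and hence on $(\CC^*)^n$.

In case (2), take $\lambda$ and $\zeta$ as in Step~2, with $\mu>0$. Then
$0<\delta_v^+<\delta_v^-$ for all $v$, so $p^+(\gamma)>p^-(\gamma)$ for all
$\gamma$, and the two sums in~(\ref{ratio}) differ. Consequently
\[
  E(\lambda)\;=\;\big(D^+(\lambda,\zeta)\,D^-(\lambda,\one)
                     -D^-(\lambda,\zeta)\,D^+(\lambda,\one)\big)^2
\]
is not identically zero. Like $F$, it is even in $\mu$ and therefore meromorphic
on $\CC$. Suppose that $D^+=Cz^hD^-$ at an energy with $F(\lambda)\neq0$. Both
factors are nonzero and invariant under $z\mapsto z^{-1}$, which forces $h=0$,
and so $E(\lambda)=0$. The exceptional energies thus lie among the zeros
of~$EF$.
\end{proof}

Part (2) compares the factors as Laurent polynomials, as does the definition of
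reducibility in~\cite[\S1]{Shipman2020}. It does not assert that they have no
common divisor.

\end{document}
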